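\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,upgreek}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\RR}{\mathscr{R}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\title[Eigenvalue curves by rotating the boundary condition]
{Eigenvalue curves of generalized MIT bag models by rotating the
boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q40; Secondary 35P05, 47A55, 81Q10}
\keywords{Dirac operator, MIT bag model, analytic perturbation theory}

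\begin{document}

\begin{abstract}
Arrizabalaga, Mas, Sanz-Perela, and Vega proved that the eigenvalues of
the generalized MIT bag operators on a bounded $C^2$ domain lie on
strictly increasing analytic curves, and they identified the possible
limits of these curves. We give a short proof, free of boundary integral
operators and resolvent formulas. A pointwise rotation makes the domain
of the operator independent of the parameter, and a rescaling gives the
only estimate needed. We also recover their results on the first positive
eigenvalue with no computation on the ball, and we show that their lower
bound for its first order asymptotics is an equality on every domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relativistic particle trapped in a region of space is modeled by a
Dirac operator with a boundary condition that lets no current through.
The best known such condition is that of the MIT bag model of quark
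confinement. It belongs to a one-parameter family, generated by
electrostatic and Lorentz scalar shell interactions, whose spectrum was
described by Arrizabalaga, Mas, Sanz-Perela, and Vega in \cite{AMSV}.
The aim of this note is to prove their results in a simpler way.

\medskip

Fix $m\geq0$ and a bounded domain $\Omega\subset\R^3$ of class $C^2$,
with outer unit normal $\nu$ and surface measure $\upsigma$. Let
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and put
\[
\alpha_j:=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta:=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\HH:=-i\alpha\cdot\nabla+m\beta .
\]
For $\tau\in\R$, the generalized MIT bag operator $\HH_\tau$ acts as
$\HH$ on
\[
\Dom(\HH_\tau):=\big\{\varphi\in H^1(\Omega)^4:\
\varphi=i(\sinh\tau-\cosh\tau\,\beta)(\alpha\cdot\nu)\varphi
\text{ on }\partial\Omega\big\}.
\]
We abbreviate $T:=-i\sigma\cdot\nabla$ and $N:=\sigma\cdot\nu$, so that
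$T^2=-\Delta$ and $N^2=1$. If $\varphi=(u,v)$ is split into
$\C^2$-valued components, then $\HH\varphi=(Tv+mu,\,Tu-mv)$ and the
boundary condition becomes
\begin{equation}\label{bc}
v=ie^\tau Nu\quad\text{on }\partial\Omega.
\end{equation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar
product (linear in the first entry) and the norm of $L^2(\Omega)^d$, and
we add the subscript $\partial$ for those of $L^2(\partial\Omega)^d$.
The Dirichlet Laplacian in $\Omega$ is denoted by $-\Delta_D$, and its
lowest eigenvalue by $\Lambda_\Omega$.

\subsection{Main results}

The central result of \cite{AMSV} is the description of the eigenvalue
curves in the next two theorems, which are
\cite[Theorems 1.3 and 1.4]{AMSV}.

\begin{theorem}\label{curves}
Let $\tau_0\in\R$, and list the eigenvalues of $\HH_{\tau_0}$ with
multiplicity, in any order, as $\lambda_k(\tau_0)$,
$k\in\Z\setminus\{0\}$. These numbers extend to real analytic functions
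$\lambda_k:\R\to\R$, and there are real analytic maps
$\varphi_k:\R\to L^2(\Omega)^4$, with the following properties.
\begin{itemize}
\item[$(i)$] For every $\tau$, the $\varphi_k(\tau)$ belong to
$\Dom(\HH_\tau)$, form an orthonormal basis of $L^2(\Omega)^4$, and
satisfy $\HH_\tau\varphi_k(\tau)=\lambda_k(\tau)\varphi_k(\tau)$.
Moreover, $\spec(\HH_\tau)=\{\lambda_k(\tau)\}_k$.
\item[$(ii)$] Each $\lambda_k$ is strictly increasing.
\item[$(iii)$] A compact subset of $\R^2$ meets the graph of $\lambda_k$
for only finitely many $k$, and it contains only finitely many points
where two distinct curves cross.
\end{itemize}
\end{theorem}

\begin{theorem}\label{limits}
Let $\lambda$ be a continuous function on an interval $I$, with
$\lambda(\tau)\in\spec(\HH_\tau)\cap(m,+\infty)$ for all $\tau\in I$.
\begin{itemize}
\item[$(i)$] When $I=(-\infty,\tau_0)$, the limit
$\lambda(-\infty)\in[m,+\infty)$ exists. It equals $m$ if
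$\lambda(\tau)^2-m^2\leq\Lambda_\Omega$ for some $\tau\in I$. If there is
no such $\tau$, then $\lambda(-\infty)^2-m^2\in\spec(-\Delta_D)$.
\item[$(ii)$] When $I=(\tau_0,+\infty)$, the limit
$\lambda(+\infty)\in(m,+\infty]$ exists. If it is finite, then
$\lambda(+\infty)^2-m^2\in\spec(-\Delta_D)$.
\end{itemize}
\end{theorem}

The remaining main results of \cite{AMSV} concern the first positive
eigenvalue
\[
\lambda_\Omega(\tau):=\min\big(\spec(\HH_\tau)\cap(m,+\infty)\big).
\]
The next two statements contain
\cite[Theorem 1.5 and Corollary 1.6]{AMSV}. The value of the limit at
$+\infty$ was conjectured in \cite{AMSV} and first obtained by Duran and
Mas \cite{DM}.

\begin{theorem}\label{first}
The function $\lambda_\Omega$ is continuous and strictly increasing on
$\R$, and it is real analytic outside a locally finite set. Its limits
are $\lambda_\Omega(-\infty)=m$ and
$\lambda_\Omega(+\infty)=\sqrt{\Lambda_\Omega+m^2}$.
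\end{theorem}

\begin{corollary}\label{ball}
Suppose that $\Omega$ is not a ball, and let $B$ be a ball of the same
volume. Then $\lambda_B(\tau)<\lambda_\Omega(\tau)$ for all sufficiently
large $\tau$.
\end{corollary}

The rate at which $\lambda_\Omega$ approaches $m$ is expressed through
the following bounded operators in $L^2(\partial\Omega)^2$:
\[
Kf(x):=\frac1{4\pi}\int_{\partial\Omega}\frac{f(y)}{|x-y|}\,d\upsigma(y),
\qquad
Wf(x):=\frac{i}{4\pi}\,\mathrm{p.v.}\!\int_{\partial\Omega}
\frac{\sigma\cdot(x-y)}{|x-y|^3}f(y)\,d\upsigma(y),
\]
$P:=\frac12+iWN$, and $M:=NKN$. Define
\begin{gather*}
\RR_\Omega:=\sup_{f\in\Ran P\setminus\{0\}}
\frac{\langle Mf,f\rangle_\partial}{\|f\|_\partial^2},\\
\mathcal L_\Omega:=\big\{L\in\C:\ P^*f=LMf
\text{ for some }f\in\Ran P\setminus\{0\}\big\}.
\end{gather*}

\begin{theorem}\label{rate}
The supremum $\RR_\Omega$ is attained, and every maximizer $f$ solves
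$P^*f=\RR_\Omega^{-1}Mf$. Moreover, $\mathcal L_\Omega\subset\R$ and
\[
L_\Omega^\star:=\lim_{\tau\downarrow-\infty}
(\lambda_\Omega(\tau)-m)e^{-\tau}
=\frac1{\RR_\Omega}=\min\mathcal L_\Omega .
\]
\end{theorem}

This contains \cite[Theorem 1.7]{AMSV}, which gives
$L^\star_\Omega\geq1/\RR_\Omega$ with equality for balls. The finiteness
of $L_\Omega^\star$ and the equality on general domains were left open
there.

\subsection{Earlier work and method}

The obstacle to Theorem \ref{curves} is that $\Dom(\HH_\tau)$ moves with
$\tau$, while quadratic form methods are unavailable because $\HH_\tau$
is not semibounded. In \cite{AMSV} the curves are built locally from a
Krein resolvent formula for a quasi boundary triple, and then continued
to $\R$ by compactness. The estimates behind this continuation, and
behind Theorem \ref{limits}, come from boundary integral equations and
from the smoothing properties of their operators between
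$H^{-1/2}(\partial\Omega)$ and $H^{1/2}(\partial\Omega)$. We know of no
other proof in three dimensions. The later paper \cite{DM} establishes
resolvent convergence as $\tau\to\pm\infty$, and it quotes the results on
the curves from \cite{AMSV}.

Here two changes of unknown replace these tools. The first is the unitary
matrix $\exp(i\theta\,\alpha\cdot\nu)$ with $\tan\theta=e^\tau$, extended
to the interior of $\Omega$. It turns \eqref{bc} into the fixed condition
$v=0$, and Rellich's classical theorem then gives the curves on all of
$\R$ at once. Fixing a moving boundary condition by a unitary gauge is a
familiar device in index theory; see for instance \cite{BL}.

The second is the rescaling $(u,v)\mapsto(u,e^{-\tau}v)$, which gives an
$H^1$ estimate with explicit dependence on $\tau$. Up to a scalar factor,
it is the congruence that Duran and Pankrashkin \cite{DP} use to study
self-adjointness and infinite mass limits; they also point to earlier
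implicit uses of it. An $H^1$ resolvent bound depending on $\tau$ appears
in \cite{DM} as well.

From \cite{AMSV} we keep the identity \eqref{balance}, the derivative
formula \eqref{derivative}, and the idea of passing to the limit along a
sequence on which $\lambda'\to0$. All of these are proved below. The only
fact about bag models that we quote is the self-adjointness of the
ordinary MIT bag operator:
\begin{equation}\label{MIT}
\HH_0\text{ is self-adjoint in }L^2(\Omega)^4;
\end{equation}
see \cite{OV} or \cite[Proposition 5.15]{BHM}. This is also taken as
known in \cite{AMSV}, for every $\tau$.

For the first eigenvalue, the Bessel function analysis of the ball in
\cite{AMSV} is replaced by one inequality, Lemma \ref{test}. It is
modeled on the planar variational principles of Antunes, Benguria,
Lotoreichik, and Ourmi\`eres-Bonafos \cite{ABLO} and of Duran, Mas, and
Sanz-Perela \cite{DMS}. In the plane, \cite{DMS} also identifies the
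first order coefficient with the constant of the embedding of a Hardy
space into a Bergman space. Theorem \ref{rate}, together with
\eqref{hardy}, is the three-dimensional counterpart.

\subsection*{Organization of the paper}

Section \ref{s:estimates} contains two basic lemmas. Theorem \ref{curves}
is proved in Section \ref{s:curves}, and Theorem \ref{limits} in Section
\ref{s:limits}. Sections \ref{s:first} and \ref{s:rate}, which are not
needed for these two theorems, deal with the first positive eigenvalue.

\section{Regularity estimates}\label{s:estimates}

We start from Green's formula. If $(u,v)\in\Dom(\HH_\tau)$, then
$-iNv=e^\tau u$ on $\partial\Omega$, and so
\begin{equation}\label{green}
\langle Tv,f\rangle-\langle v,Tf\rangle
=e^\tau\langle u,f\rangle_\partial
\quad\text{for all }f\in H^1(\Omega)^2.
\end{equation}
In components, the equation $\HH\varphi=\lambda\varphi$ reads
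\begin{equation}\label{system}
Tv=(\lambda-m)u,\qquad Tu=(\lambda+m)v.
\end{equation}

\begin{lemma}\label{l:balance}
If $\varphi=(u,v)$ is an eigenfunction of $\HH_\tau$ with eigenvalue
$\lambda\in\R$, then
\begin{equation}\label{balance}
(\lambda-m)\|u\|^2-(\lambda+m)\|v\|^2
=e^\tau\|u\|_\partial^2=e^{-\tau}\|v\|_\partial^2>0.
\end{equation}
In particular, $|\lambda|>m$.
\end{lemma}

\begin{proof}
The equalities follow from \eqref{green} with $f=u$, \eqref{system}, and
\eqref{bc}. If the boundary norms vanished, the extension of $\varphi$ by
zero would lie in $H^1(\R^3)^4$ and solve $\HH\varphi=\lambda\varphi$ in
$\R^3$. Its Fourier transform would satisfy
$(|\xi|^2+m^2-\lambda^2)\widehat\varphi=0$, forcing $\varphi=0$. Finally,
the left-hand side of \eqref{balance} cannot be positive when
$|\lambda|\leq m$.
\end{proof}

The next lemma is the source of all the compactness that we will need.

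\begin{lemma}\label{l:estimate}
Each $\HH_\tau$ is self-adjoint with compact resolvent. There is a
constant $C$, depending only on $\Omega$, such that for all $\tau\in\R$
and $(u,v)\in\Dom(\HH_\tau)$,
\begin{equation}\label{estimate}
\|u\|_{H^1}+e^{-\tau}\|v\|_{H^1}
\leq C\big(\|Tu\|+e^{-\tau}\|Tv\|\big).
\end{equation}
\end{lemma}

\begin{proof}
If a self-adjoint operator has its domain in $H^1(\Omega)^4$, then its
resolvent is bounded from $L^2$ to $H^1$ by the closed graph theorem, and
hence is compact in $L^2$. By \eqref{MIT}, this applies to
$D:=\HH_0-m\beta$. Lemma \ref{l:balance} with zero mass shows that $0$ is
not an eigenvalue of $D$. Thus $D$ is invertible and
$\|\psi\|_{H^1}\leq C\|D\psi\|$ on $\Dom(\HH_0)$. The choice
$\psi=(u,e^{-\tau}v)$ gives \eqref{estimate}.

The bounded, invertible, self-adjoint map
$S(u,v):=(e^{\tau/2}u,e^{-\tau/2}v)$ sends $\Dom(\HH_\tau)$ onto
$\Dom(\HH_0)$, and $\HH_\tau=SDS+m\beta$. Hence $\HH_\tau$ is
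self-adjoint, and its resolvent is compact as above.
\end{proof}

\section{Parametrization and monotonicity}\label{s:curves}

We use Rellich's theorem in the following form; see
\cite[Theorem VII.3.9]{Kato}, and also \cite[Theorem (A)]{KM}.

\begin{theorem}[Rellich]\label{rellich}
Let $X$ be a Banach space compactly embedded in a Hilbert space $Y$. Let
$A_\tau:X\to Y$ be bounded operators, real analytic in $\tau\in\R$ for the
operator norm. Assume that each $A_\tau$ is self-adjoint as an operator
in $Y$ with domain $X$. Then there are real analytic functions
$\lambda_k:\R\to\R$ and $\psi_k:\R\to Y$ such that, for every $\tau$, the
$\psi_k(\tau)$ form an orthonormal basis of eigenvectors of $A_\tau$, with
eigenvalues $\lambda_k(\tau)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{curves}]
\emph{Step 1: a fixed domain.}
Since $\partial\Omega$ is $C^2$, the normal $\nu$ extends to a vector
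field $n\in C^1(\overline\Omega;\R^3)$. Define the unitary matrices
\[
U_\tau(x):=\exp\big(i\theta\,\alpha\cdot n(x)\big),
\qquad \theta:=\arctan e^\tau .
\]
The exponential series converges in the Banach algebra
$C^1(\overline\Omega;\C^{4\times4})$. Therefore $U_\tau$ and
$U_\tau^{-1}$ are real analytic in $\tau$ as bounded operators, both in
$L^2(\Omega)^4$ and in $H^1(\Omega)^4$.

On $\partial\Omega$ we have $(\alpha\cdot\nu)^2=1$, so
$U_\tau^{-1}=\cos\theta-i\sin\theta\,\alpha\cdot\nu$. The lower component
of $U_\tau^{-1}(u,v)$ on $\partial\Omega$ is thus
$\cos\theta\,(v-ie^\tau Nu)$. By \eqref{bc},
\[
U_\tau^{-1}\Dom(\HH_\tau)=H^1(\Omega)^2\times H^1_0(\Omega)^2=:X
\quad\text{for every }\tau\in\R.
\]
Hence Theorem \ref{rellich} applies to the self-adjoint operators
$A_\tau:=U_\tau^{-1}\HH_\tau U_\tau=U_\tau^{-1}\HH U_\tau|_X$. Setting
$\varphi_k(\tau):=U_\tau\psi_k(\tau)$, and relabeling to match the given
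list at $\tau_0$, we obtain $(i)$.

\smallskip
\emph{Step 2: monotonicity.}
Fix $k$, and write $\lambda=\lambda_k$ and
$\varphi_k(\tau)=(u_\tau,v_\tau)$. Take \eqref{green} at the parameter
$\tau$ with $f=u_s$, and subtract the conjugate of \eqref{green} at the
parameter $s$ with $f=u_\tau$. By \eqref{system}, the result is
\[
\big(\lambda(\tau)-\lambda(s)\big)
\langle\varphi_k(\tau),\varphi_k(s)\rangle
=(e^\tau-e^s)\langle u_\tau,u_s\rangle_\partial .
\]
As $s\to\tau$, the functions $u_s$ converge to $u_\tau$ in $L^2$, and they
are bounded in $H^1$ by \eqref{estimate}. So they converge weakly in
$H^1$, and $\langle u_\tau,u_s\rangle_\partial\to\|u_\tau\|_\partial^2$.
Dividing by $\tau-s$ and using \eqref{balance}, we get
\begin{equation}\label{derivative}
\lambda'(\tau)=e^\tau\|u_\tau\|_\partial^2
=\lambda(\tau)\big(\|u_\tau\|^2-\|v_\tau\|^2\big)-m>0,
\end{equation}
which proves $(ii)$.

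\smallskip
\emph{Step 3: crossings.}
By \eqref{derivative} we have $0<\lambda_k'\leq|\lambda_k|$, whence
$|\lambda_k(\tau)|\geq e^{-|\tau|}|\lambda_k(0)|$. Since
$|\lambda_k(0)|\to\infty$ as $|k|\to\infty$, only finitely many graphs
meet a given compact set. Two distinct real analytic functions on $\R$
agree at finitely many points of a bounded interval, and $(iii)$ follows.
\end{proof}

\section{Asymptotic behavior}

\subsection{Limits of the curves}\label{s:limits}

The two ends of the real line are handled by the same argument.

\begin{proof}[Proof of Theorem \ref{limits}]
Over a compact subinterval of $I$, the graph of $\lambda$ is covered by
finitely many of the curves $\lambda_k$, by Theorem \ref{curves}. Being
continuous, $\lambda$ can pass from one curve to a different one only at a
crossing. Thus each compact subinterval splits into finitely many
intervals, on each of which $\lambda$ equals some $\lambda_k$. In
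particular $\lambda$ is strictly increasing, and its limits exist in the
stated ranges. We claim that
\begin{equation}\label{claim}
\text{if }\ell:=\lambda(\pm\infty)\text{ lies in }(m,+\infty),
\text{ then }\ell^2-m^2\in\spec(-\Delta_D).
\end{equation}

Since $\ell$ is finite, $\lambda'$ is integrable near the end in question.
Hence there are points $\tau_j\to\pm\infty$, interior to the intervals
above, with $\lambda'(\tau_j)\to0$. Let $(u_j,v_j)$ be the corresponding
normalized eigenfunctions from Theorem \ref{curves}. By
\eqref{derivative}, $\|u_j\|^2-\|v_j\|^2\to m/\ell$, that is,
\begin{equation}\label{masses}
\|u_j\|^2\to\frac{\ell+m}{2\ell}>0,\qquad
\|v_j\|^2\to\frac{\ell-m}{2\ell}>0 .
\end{equation}
Put $w_j:=u_j$ if $\tau_j\to+\infty$, and $w_j:=v_j$ if
$\tau_j\to-\infty$. For large $j$, formulas \eqref{estimate},
\eqref{balance}, \eqref{derivative}, and \eqref{system} give, in both
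cases,
\begin{gather*}
\|w_j\|_{H^1}\leq C\big(\|Tu_j\|+\|Tv_j\|\big)\leq 2C\lambda(\tau_j),\\
\|w_j\|_\partial^2=e^{-|\tau_j|}\lambda'(\tau_j)\to0,\qquad
-\Delta w_j=\big(\lambda(\tau_j)^2-m^2\big)w_j .
\end{gather*}
A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$,
to some $w\in H_0^1(\Omega)^2$ with $-\Delta w=(\ell^2-m^2)w$. By
\eqref{masses}, $w\neq0$. This proves \eqref{claim}, and with it $(ii)$.

For $(i)$, suppose that $\lambda(\tau)^2-m^2\leq\Lambda_\Omega$ for some
$\tau$. Then $\lambda(-\infty)^2-m^2<\Lambda_\Omega$, and \eqref{claim}
forces $\lambda(-\infty)=m$. Otherwise
$\lambda(-\infty)^2-m^2\geq\Lambda_\Omega>0$, and \eqref{claim} applies.
\end{proof}

\subsection{The first positive eigenvalue}\label{s:first}

Note first that $\lambda_\Omega(\tau)$ is well defined. Indeed, for
$f\in C_c^\infty(\Omega)^2\setminus\{0\}$ and
$\varphi=(f/\|f\|,\,Tf/\|Tf\|)$ we have
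$\langle\HH_\tau\varphi,\varphi\rangle=2\|Tf\|/\|f\|>0$, so $\HH_\tau$ has
positive eigenvalues. The following lemma bounds the lowest one by test
functions that need not satisfy any boundary condition.

\begin{lemma}\label{test}
Let $\tau\in\R$ and $\lambda=\lambda_\Omega(\tau)$. Then
\[
(\lambda-m)\|f\|^2\leq\frac{\|Tf\|^2}{\lambda+m}+e^\tau\|f\|_\partial^2
\quad\text{for all }f\in H^1(\Omega)^2 .
\]
\end{lemma}

\begin{proof}
Put $c:=\lambda+m$. By Lemma \ref{l:balance}, $\HH_\tau+m$ has no spectrum
in $[0,c)$, so $G:=(\HH_\tau+m)^{-1}$ satisfies $G\leq1/c$. Let
$\Phi:=(cf,Tf)$ and $(u,v):=G\Phi$, which means that
\[
Tv+2mu=cf,\qquad Tu=Tf .
\]
In terms of the nonnegative form
$q(g,h):=2m\langle g,h\rangle+e^\tau\langle g,h\rangle_\partial$, formula
\eqref{green} says that $c\langle f,g\rangle=q(u,g)+\langle v,Tg\rangle$
for all $g\in H^1(\Omega)^2$. Choose $g=2f-u$. Then $Tg=Tf$ and
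$\re q(u,g)=q(f,f)-q(f-u,f-u)\leq q(f,f)$. Taking real parts,
\[
2c\|f\|^2=\re q(u,g)+\langle G\Phi,\Phi\rangle
\leq q(f,f)+c\|f\|^2+\frac{\|Tf\|^2}{c}.
\]
This is the desired inequality, since $c-2m=\lambda-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
No curve $\lambda_k$ meets $[-m,m]$. By Theorem \ref{curves}, on each
bounded interval $\lambda_\Omega$ is therefore the minimum of finitely
many of the $\lambda_k$. So it is continuous, strictly increasing, and
analytic away from a locally finite set of crossings.

Apply Lemma \ref{test} to $f=(\phi,0)\in H_0^1(\Omega)^2$, where $\phi$ is
the first Dirichlet eigenfunction. Since
$\|Tf\|^2=\|\nabla f\|^2=\Lambda_\Omega\|f\|^2$, we get
$\lambda_\Omega(\tau)^2-m^2\leq\Lambda_\Omega$ for every $\tau$. Theorem
\ref{limits} now gives $\lambda_\Omega(-\infty)=m$. It also shows that
$\lambda_\Omega(+\infty)^2-m^2$ is a Dirichlet eigenvalue, which can only
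be $\Lambda_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
The Faber--Krahn inequality, with its equality case
\cite[Section 3.2]{Henrot}, states that $\Lambda_B<\Lambda_\Omega$. By
Theorem \ref{first}, $\lambda_B(+\infty)<\lambda_\Omega(+\infty)$.
\end{proof}

\subsection{The Hardy space and first order asymptotics}\label{s:rate}

We first rewrite $\RR_\Omega$ in terms of the space
\[
\MM:=\{h\in H^1(\Omega)^2:\ Th=0\}.
\]
Let $\Gamma(x):=1/(4\pi|x|)$. The Cauchy integral of
$f\in L^2(\partial\Omega)^2$ is
\[
\CC f:=\sigma\cdot\nabla\,\Gamma*(Nf\,d\upsigma).
\]
We need two classical facts on the single layer potential of the
Laplacian. The first is the jump relation for its gradient
\cite{Verchota}: $P$ is bounded, and $\CC f$ has the nontangential limit
$Pf$ almost everywhere from inside $\Omega$. When
$\CC f\in H^1(\Omega)^2$, this limit is its Sobolev trace. The second is
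the energy identity
$\int_{\R^3}|\nabla\Gamma*(g\,d\upsigma)|^2=\langle Kg,g\rangle_\partial$.
By Plancherel's theorem and polarization, it gives
\begin{equation}\label{energy}
\langle Mf,g\rangle_\partial
=\langle\CC f,\CC g\rangle_{L^2(\R^3)^2}
\quad\text{for all }f,g\in L^2(\partial\Omega)^2 .
\end{equation}
In particular $M\geq0$, and $\CC$ is bounded into $L^2(\R^3)^2$.

\begin{lemma}\label{l:hardy}
We have $P^2=P$, $MP=P^*M$, and
\begin{equation}\label{hardy}
\RR_\Omega=\sup_{h\in\MM\setminus\{0\}}
\frac{\|h\|^2}{\|h\|_\partial^2}\in(0,+\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in H^1(\Omega)^2$ have trace $f$, and let $\chi$ be the
characteristic function of $\Omega$. Then
$\sigma\cdot\nabla(\chi F)=\chi\,\sigma\cdot\nabla F-Nf\,d\upsigma$.
Convolving with $\sigma\cdot\nabla\Gamma$ gives the Borel--Pompeiu formula
\[
\CC f=\chi F+\sigma\cdot\nabla\,\Gamma*(\chi\,\sigma\cdot\nabla F).
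\]
If $F\in\MM$, it shows that $\CC f=\chi F$. Hence $Pf=f$ and, by
\eqref{energy}, $\langle Mf,f\rangle_\partial=\|F\|^2$.

For general $F$, the last term of the formula is in
$H^1_{\mathrm{loc}}(\R^3)^2$. So $\CC f|_\Omega$ belongs to $\MM$, and its
trace is $Pf$. Applying the previous case to it, we find $P^2f=Pf$ and
$\CC Pf=\chi\,\CC f$. Traces of $H^1$ functions are dense in
$L^2(\partial\Omega)^2$. Hence these two identities hold for all $f$, and
the traces of $\MM$ are dense in $\Ran P$. This gives \eqref{hardy}; the
supremum is finite because $M$ is bounded, and positive because $\MM$
contains the constants. Finally, by \eqref{energy},
\[
\langle MPf,g\rangle_\partial
=\langle\chi\,\CC f,\CC g\rangle_{L^2(\R^3)^2}
=\langle Mf,Pg\rangle_\partial .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Write $L(\tau):=(\lambda_\Omega(\tau)-m)e^{-\tau}$. Lemma \ref{test} with
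$f\in\MM$, together with \eqref{hardy}, gives $L(\tau)\leq1/\RR_\Omega$
for all $\tau$.

For the reverse bound, take $\tau_j\to-\infty$ such that $L(\tau_j)$ tends
to $L_0:=\liminf_{\tau\downarrow-\infty}L(\tau)$. Let $(u_j,v_j)$ be an
eigenfunction for $\lambda_\Omega(\tau_j)$. By \eqref{balance},
$u_j\neq0$, and we normalize $\|u_j\|=1$. Then \eqref{system} and
\eqref{balance} yield
\[
\|u_j\|_\partial^2\leq L(\tau_j),\qquad
\|Tu_j\|^2\leq\lambda_\Omega(\tau_j)^2-m^2\to0,\qquad
e^{-\tau_j}\|Tv_j\|=L(\tau_j).
\]
By \eqref{estimate}, $u_j$ is bounded in $H^1$. A subsequence converges,
weakly in $H^1$ and strongly in $L^2$, to some $h\in\MM$ with $\|h\|=1$.
Using \eqref{hardy},
\[
1/\RR_\Omega\leq\|h\|_\partial^2\leq L_0
\leq\limsup_{\tau\downarrow-\infty}L(\tau)\leq1/\RR_\Omega .
\]
Thus $L_\Omega^\star$ exists and equals $1/\RR_\Omega$, and the trace of
$h$ is a maximizer.

Let now $f\in\Ran P$ be any maximizer. The quadratic form of
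$\RR_\Omega-M$ is nonnegative on $\Ran P$ and vanishes at $f$, so
$(\RR_\Omega-M)f$ is orthogonal to $\Ran P$. By Lemma \ref{l:hardy},
\[
\RR_\Omega P^*f=P^*Mf=MPf=Mf .
\]
In particular, $1/\RR_\Omega\in\mathcal L_\Omega$. Conversely, suppose
that $P^*f=LMf$ with $L\in\C$ and $f\in\Ran P\setminus\{0\}$. Pairing with
$f=Pf$ gives $\|f\|_\partial^2=L\langle Mf,f\rangle_\partial$. Since
$M\geq0$, it follows that $L$ is real and $L\geq1/\RR_\Omega$.
\end{proof}

\end{document}
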